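\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Weisfeiler-Leman on permutation graphs]{On the Weisfeiler-Leman dimension and iteration number of permutation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the $2$-dimensional Weisfeiler-Leman algorithm identifies every $n$-vertex permutation graph, and finds the orbits of its automorphism group on pairs, in $O(\log n)$ rounds. Both the dimension and the order of the number of rounds are optimal. The best published bound on the dimension was~$18$ (Guo, Gavrilyuk, and Ponomarenko, 2024), with no estimate of the number of rounds.
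\end{abstract}

\maketitle

\section{Introduction}
The {\bf $d$-dimensional Weisfeiler-Leman algorithm} ($d$-dim WL) colors the $d$-tuples of vertices of a graph and refines this coloring round by round; the case $d=2$ goes back to~\cite{WL}. It {\bf identifies} a graph $X$ in $r$ rounds if every graph with the same multiset of colors after $r$ rounds is isomorphic to~$X$. The least $d$ for which all graphs of a class are eventually identified is the {\bf WL dimension} of the class. This parameter is infinite for the class of all graphs~\cite{CFI}, but equals $2$ for interval graphs~\cite{EPT} and, by a recent result, for planar graphs~\cite{GMRV}.

The number of rounds is a second measure of complexity. While the dimension corresponds to the number of variables needed to describe a graph in first-order logic with counting, the number of rounds corresponds to the quantifier depth, and it governs the parallel running time~\cite{CFI,GV}. For the $2$-dim WL, the general bound on $n$-vertex graphs is $O(n)$ rounds~\cite{DN}. A logarithmic number of rounds is known to suffice, in some constant dimension, for graphs of bounded treewidth~\cite{GV} or rank width~\cite{LRS}, planar graphs~\cite{GK}, and interval graphs~\cite{BGKO}.

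This paper is concerned with permutation graphs, which are the comparability graphs of partial orders of dimension at most two~\cite{BFR}. Their isomorphism problem was solved in polynomial time by Colbourn~\cite{C}. Gru{\ss}ien~\cite{Gr} showed that their WL dimension is finite, and Guo, Gavrilyuk, and Ponomarenko~\cite{GGP} proved that it is at most~$18$. We know of no better published bound. The bound $3$ was obtained for two subclasses: bipartite permutation graphs~\cite{PR} and graphs of twin-width one~\cite{HLPR}. Our main result shows that the least possible dimension and the least possible order of the number of rounds are attained simultaneously.

\begin{theorem}\label{thm:main}
Let $X$ be a permutation graph or an interval graph with $n$ vertices, and let $X'$ be an arbitrary graph. Suppose that a pair $(\alpha,\beta)$ of vertices of $X$ and a pair $(\alpha',\beta')$ of vertices of $X'$ have the same color after
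\[
25\lceil\log_2 n\rceil+9
\]
rounds of the $2$-dim WL. Then some isomorphism from $X$ to $X'$ takes $(\alpha,\beta)$ to $(\alpha',\beta')$. In particular, the $2$-dim WL identifies $X$ in this number of rounds.
\end{theorem}

Thus every permutation graph is described by a sentence of counting logic with three variables and logarithmic quantifier depth. For interval graphs, the unspecified dimension in~\cite{BGKO} can be taken to be~$2$. The bound $18$ in~\cite{GGP} comes from the bound $6$ on the separability number of a coherent configuration; the corollary below says that this number is~$1$.

\begin{corollary}\label{cor:sep}
The coherent configuration of a permutation graph is schurian and separable.
\end{corollary}

We have not tried to optimize the factor $25$. Apart from this factor, Theorem~\ref{thm:main} is sharp in the WL dimension, the number of rounds, and the dimension of the partial order. The first two statements below are easy consequences of standard facts.

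\begin{theorem}\label{thm:lower}
The following statements hold.
\begin{enumerate}
\item[(i)] The $1$-dim WL does not identify all permutation graphs.
\item[(ii)] If $n\ge 4\cdot 3^{r+d}+2$, then the $d$-dim WL fails to distinguish two non-isomorphic $n$-vertex permutation graphs in $r$ rounds.
\item[(iii)] For some $c>0$ and infinitely many $n$, there are two non-isomorphic $n$-vertex comparability graphs of partial orders of dimension at most $3$ that are not distinguished by the $d$-dim WL for any $d\le cn$.
\end{enumerate}
\end{theorem}

We now outline the proof of Theorem~\ref{thm:main}. As in \cite{C,Gr,GGP,HLPR}, the graph is analyzed through its modular decomposition. In \cite{Gr,GGP}, modules are found as connected components of a relation on \emph{pairs} of vertices. Repeated squaring of such a relation takes more than three variables, so a different method is needed here.

We use the following process, which we call peeling. Given a set $\Delta$ and a vertex $\gamma\in\Delta$, delete from $\Delta$ all vertices whose neighbors outside $\Delta$ differ from those of~$\gamma$, and repeat. This is a form of the vertex partitioning used in algorithms for modular decomposition and transitive orientation~\cite{MS}; the paths that run through the deleted layers are closely related to the pin sequences of~\cite{BHV}. Peeling can take linearly many steps. The main new ingredient is Theorem~\ref{thm:fast}: after $O(\log n)$ preliminary rounds, all the steps that leave more than half of $\Delta$ can be carried out together in nine rounds.

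This has two applications. First, the $2$-dim WL finds the modular decomposition of an \emph{arbitrary} graph in $O(\log n)$ rounds (Theorem~\ref{thm:modular}). Second, in a prime permutation graph, $O(\log n)$ rounds give distinct colors to all pairs starting at a suitable vertex (Theorem~\ref{thm:prime}). The isomorphism is then assembled along the decomposition tree, with three rounds for each doubling of the size of a module.

Sections~\ref{sect:graphs} and~\ref{sect:wl} collect the background on graphs and colorings. Peeling is studied in Section~\ref{sect:peel} and applied in Sections~\ref{sect:modules} and~\ref{sect:prime}. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Sections~\ref{sect:main} and~\ref{sect:lower}.

\subsection*{Notation.}
We denote by $\Omega$ a set of $n\ge1$ elements and put $\ell=\lceil\log_2 n\rceil$. For $s\subseteq\Omega^2$ and $\alpha\in\Omega$, let $\alpha s=\{\beta:(\alpha,\beta)\in s\}$. The product of relations is their composition, and $\triangle$ is the symmetric difference of sets.

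\section{Permutation graphs and modules}\label{sect:graphs}

\subsection{Basic definitions.}
A {\bf graph} is a pair $X=(\Omega,E)$, where $E\subseteq\Omega^2$ is symmetric and irreflexive. We put $a(\alpha,\beta)=1$ if $(\alpha,\beta)\in E$, and $a(\alpha,\beta)=0$ otherwise. The subgraph induced by $\Delta\subseteq\Omega$ is $X_\Delta$.

We call $X$ a {\bf permutation graph} if there are linear orders $<_1$ and $<_2$ on $\Omega$ such that two vertices are adjacent exactly when these orders disagree on them. We call $X$ an {\bf interval graph} if it is the intersection graph of real intervals $[\beta^-,\beta^+]$, $\beta\in\Omega$; all the endpoints can be chosen distinct.

\subsection{Order systems.}
Only one property of these classes will be used. An {\bf order system} of $X$ is a non-empty set $\cL$ of linear orders on $\Omega$, closed under reversal, such that for each order $<$ in $\cL$ there is an order $\prec$ in $\cL$ satisfying
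\begin{equation}\label{eq:os}
\delta<\beta,\quad \delta<\eta,\quad a(\delta,\beta)=1,\quad a(\delta,\eta)=0
\quad\Longrightarrow\quad \beta\prec\eta
\end{equation}
for all vertices $\delta,\beta,\eta$. An order system restricts to every induced subgraph.

\begin{lemma}\label{lm:os}
Permutation graphs and interval graphs have order systems.
\end{lemma}
\begin{proof}
For a permutation graph, take $<_1$, $<_2$, and their reversals. The premise of Eq.~\eqref{eq:os} for $<_1$ gives $\beta<_2\delta<_2\eta$. The other cases follow by interchanging the two orders or reversing both.

For an interval graph, take the orders by left and by right endpoints, and their reversals. For the first two orders, the premise implies that $\eta$ lies to the right of~$\delta$, so $\beta^-<\delta^+<\eta^-$. For the reversed orders, it gives $\beta^+>\delta^->\eta^+$.
\end{proof}

\subsection{Strong modules.}
A non-empty set $M\subseteq\Omega$ is a {\bf module} if each vertex outside $M$ is adjacent to all or to none of the vertices of~$M$. A graph with at least four vertices is {\bf prime} if its only modules are the singletons and the whole vertex set. Every vertex of a prime graph has both a neighbor and a non-neighbor among the other vertices.

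A module is {\bf strong} if every module that meets it contains it or is contained in it. Under inclusion, the strong modules form a tree with root $\Omega$ whose leaves are the singletons. For a strong module $M$ with $|M|\ge2$, the {\bf quotient} $Q(M)$ is the graph on the children of $M$ in which two children are adjacent if there are edges between them. It is isomorphic to an induced subgraph of~$X$.

\begin{lemma}[Gallai \cite{Ga}; see also \cite{HP}]\label{lm:gallai}
A strong module $M$ with $|M|\ge2$ is of exactly one of three kinds:
\begin{itemize}
\item {\bf parallel}: its children are the connected components of $X_M$;
\item {\bf series}: its children are the connected components of the complement of~$X_M$;
\item {\bf prime}: the graph $Q(M)$ is prime.
\end{itemize}
Every module that is not strong is the union of at least two, but not all, children of a parallel or series module.
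\end{lemma}

\section{Weisfeiler-Leman colorings}\label{sect:wl}

Let $\chi_0(\alpha,\beta)$ record whether $\alpha$ and $\beta$ are equal, adjacent, or neither. The color after $r+1$ rounds of the $2$-dim WL is
\[
\chi_{r+1}(\alpha,\beta)=\bigl(\chi_r(\alpha,\beta),\ \{\!\{(\chi_r(\alpha,\gamma),\chi_r(\gamma,\beta)):\gamma\in\Omega\}\!\}\bigr),
\]
where the double braces denote a multiset. We write $\chi_r(\alpha)=\chi_r(\alpha,\alpha)$. Colors from different graphs can be compared, and primed symbols will refer to a second graph $X'=(\Omega',E')$. A color {\bf determines} a quantity if equal colors, in the same graph or in different ones, imply equal values of that quantity.

Let $S_r$ be the set of all unions of color classes of $\chi_r$ in $X$, and put
\[
\cB_r(\alpha)=\{\alpha s:\ s\in S_r\}.
\]
Both are Boolean algebras, and they increase with $r$. Note that $\{\alpha\},\alpha E\in\cB_0(\alpha)$. Also, $\chi_1(\alpha,\beta)$ determines $n$, $|\alpha E|$, $|\beta E|$, and $|\alpha E\cap\beta E|$.

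\begin{lemma}\label{lm:wl}
For every $r\ge0$, the following statements hold.
\begin{enumerate}
\item[(i)] The color $\chi_r(\alpha,\beta)$ determines $\chi_r(\beta,\alpha)$, $\chi_r(\alpha)$, and $\chi_r(\beta)$. If $\chi_{r+1}(\alpha)=\chi_{r+1}(\alpha')$, then there is a bijection $g\colon\Omega\to\Omega'$ with $\chi_r(\alpha,\beta)=\chi_r(\alpha',g(\beta))$ for all $\beta$.
\item[(ii)] A product of at most $n$ relations from $S_r$ belongs to $S_{r+\ell}$.
\item[(iii)] If $s\in S_r$ and $\Delta\in\cB_r(\alpha)$, then $\{\beta:|\beta s\cap\Delta|=k\}\in\cB_{r+1}(\alpha)$ for every~$k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (i) follows from the definition by induction on $r$. The product of two relations from $S_r$ lies in $S_{r+1}$, which gives (ii) by repeated halving. Finally, $|\beta s\cap\Delta|$ can be read from the multiset in $\chi_{r+1}(\alpha,\beta)$.
\end{proof}

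Statement (i) will be used without reference.

\section{Peeling sequences}\label{sect:peel}

In this section, $X=(\Omega,E)$ is an arbitrary graph. Let $\gamma\in\Delta\subseteq\Omega$. The {\bf peeling sequence} of $(\Delta,\gamma)$ is defined by
\[
\Delta_0=\Delta,\qquad \Delta_{t+1}=\{\beta\in\Delta_t:\ \beta E\setminus\Delta_t=\gamma E\setminus\Delta_t\}\quad(t\ge0).
\]
We also put $\Delta_{-1}=\Omega$, and call $\Lambda_t=\Delta_{t-1}\setminus\Delta_t$, $t\ge0$, the {\bf layers}. By definition,
\begin{equation}\label{eq:peel}
\delta\notin\Delta_t,\quad\beta\in\Delta_{t+1}\quad\Longrightarrow\quad a(\beta,\delta)=a(\gamma,\delta).
\end{equation}
The sequence stabilizes at a module, called the {\bf core} of $(\Delta,\gamma)$. A module $M$ with $\gamma\in M\subseteq\Delta_t$, $t\ge0$, is contained in $\Delta_{t+1}$. Hence the core is the largest module that contains $\gamma$ and lies in~$\Delta$.

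We need to record why a vertex is deleted. For $\Gamma\subseteq\Lambda_0$, define sets $\Gamma_w$ indexed by binary words. For the empty word, $\Gamma_w=\Gamma$. If $|w|=t-1$ and $\eps\in\{0,1\}$, then
\[
\Gamma_{w\eps}=\{\beta\in\Delta_{t-1}:\ a(\gamma,\delta)=\eps\ne a(\beta,\delta)\text{ for some }\delta\in\Gamma_w\}.
\]
By induction, $\Gamma_w\subseteq\Lambda_{|w|}$. Conversely, let $\beta\in\Lambda_t$ with $t\ge1$. Then $a(\beta,\delta)\ne a(\gamma,\delta)$ for some $\delta\notin\Delta_{t-1}$, and $\delta\in\Lambda_{t-1}$ by Eq.~\eqref{eq:peel}. Therefore, if $\Gamma$ runs over a family of sets with union $\Lambda_0$, then
\begin{equation}\label{eq:cover}
\Lambda_t=\bigcup_{\Gamma}\ \bigcup_{|w|=t}\Gamma_w .
\end{equation}

\begin{theorem}\label{thm:fast}
Let $\alpha\in\Omega$, $r\ge\ell+2$, and $\gamma\in\Delta\in\cB_r(\alpha)$. Suppose that $|\Delta_T|>|\Delta|/2$ for some $T\ge0$. Then $\cB_{r+9}(\alpha)$ contains $\Delta_T$ and all the sets $\Gamma_w$ with $\Gamma\in\cB_r(\alpha)$, $\Gamma\subseteq\Lambda_0$, and $|w|\le T$.
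\end{theorem}
\begin{proof}
If $\Lambda_t=\varnothing$ for some $t\ge1$, then all later layers are empty. Since the case $T=0$ is trivial, we may assume that $T\ge1$ and that $\Lambda_1,\ldots,\Lambda_T$ are non-empty. In particular, $T\le n$.

The definition of $\Gamma_{w\eps}$ refers to $\gamma$ and to $\Delta_{t-1}$. Our aim is to express almost all of its steps by two relations from $S_2$, whose products are available by Lemma~\ref{lm:wl}(ii). Put
\[
Z_1=\{\delta:\ |\delta E\cap\Delta|>|\Delta|/2\},\qquad
D_1=\{\delta:\ |\delta E|>|\gamma E\setminus\Delta|+|\Delta|/2\},
\]
and let $Z_0$ and $D_0$ be their complements in $\Omega$. Then $Z_0,Z_1\in\cB_{r+1}(\alpha)$. Since $|\Delta_T|>|\Delta|/2$, Eq.~\eqref{eq:peel} gives
\begin{equation}\label{eq:Z}
\delta\in Z_{a(\gamma,\delta)}\quad\text{for all }\delta\notin\Delta_{T-1}.
\end{equation}
Each vertex of $\Delta_1$ has exactly $|\gamma E\setminus\Delta|$ neighbors outside $\Delta$, so
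\begin{equation}\label{eq:D}
D_\eps\cap\Delta_1=Z_\eps\cap\Delta_1\qquad(\eps=0,1).
\end{equation}
Let $q$ consist of the pairs $(\beta,\delta)$ for which there is a vertex $\eta$ with
\begin{equation}\label{eq:q}
a(\eta,\beta)=a(\eta,\delta)\ne a(\beta,\delta)\quad\text{and}\quad|\delta E\mathbin{\triangle}\eta E|<|\Delta_T|,
\end{equation}
and put
\[
q_\eps=\{(\beta,\delta)\in q:\ \delta\in D_\eps,\ a(\beta,\delta)\ne\eps\}.
\]
These relations depend on the peeling sequence only through two numerical thresholds. Hence $q_0,q_1\in S_2$.

\smallskip\noindent{\bf Claim 1.} {\it If $T\ge3$, $\beta\in\Delta_3$, and $(\beta,\delta)\in q$, then $\delta\in\Delta_1$.}

Suppose that $\delta\notin\Delta_1$, and take $\eta$ as in Eq.~\eqref{eq:q}. By Eq.~\eqref{eq:peel}, the function $a(\cdot,\delta)$ is constant on $\Delta_2$. It takes different values at $\beta$ and $\eta$, so $\eta\notin\Delta_2$. Thus both $a(\cdot,\delta)$ and $a(\cdot,\eta)$ are constant on $\Delta_3$. They differ at $\beta$, whence $\Delta_T\subseteq\Delta_3\subseteq\delta E\mathbin{\triangle}\eta E$. This contradicts Eq.~\eqref{eq:q} and proves the claim.

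\smallskip
Call an index $t\in\{1,\ldots,T\}$ {\bf regular} if $t\ge5$ and every value taken by $a(\gamma,\cdot)$ on $\Lambda_{t-1}$ is also taken on $\Lambda_2\cup\dots\cup\Lambda_{t-3}$. Let $j\ge2$ be the least index, if there is one, such that both values are taken on $\Lambda_2\cup\dots\cup\Lambda_j$. The only possible irregular indices are $1,2,3,4,j+1,j+2$. Thus $\{1,\ldots,T\}$ consists of at most six irregular indices and at most two intervals of regular ones.

\smallskip\noindent{\bf Claim 2.} {\it If $t$ is regular, $\beta\in\Delta_{t-1}$, $\delta\in\Lambda_{t-1}$, and $a(\beta,\delta)\ne a(\gamma,\delta)$, then $(\beta,\delta)\in q$.}

Choose $\eta\in\Lambda_2\cup\dots\cup\Lambda_{t-3}$ with $a(\gamma,\eta)=a(\gamma,\delta)$. Since $\eta\notin\Delta_{t-3}$ and $\beta,\delta\in\Delta_{t-2}$, Eq.~\eqref{eq:peel} gives
\[
a(\eta,\beta)=a(\eta,\delta)=a(\eta,\gamma)\ne a(\beta,\delta).
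\]
Both $\delta$ and $\eta$ lie in $\Delta_1\setminus\Delta_{T-1}$. So they have the same neighbors outside $\Delta$ and, by Eq.~\eqref{eq:peel}, the same neighbors in $\Delta_T$. Hence $|\delta E\mathbin{\triangle}\eta E|\le|\Delta|-|\Delta_T|<|\Delta_T|$, which proves the claim.

\smallskip
Now define sets $\wt\Gamma_w$ for $|w|\le T$. Start with $\Gamma$ for the empty word, and for $|w|=t-1$ put
\[
\wt\Gamma_{w\eps}=
\begin{cases}
\{\beta\in\Omega:\ (\beta,\delta)\in q_\eps\text{ for some }\delta\in\wt\Gamma_w\}&\text{if $t$ is regular,}\\
\{\beta\in\Omega:\ a(\beta,\delta)\ne\eps\text{ for some }\delta\in\wt\Gamma_w\cap Z_\eps\}&\text{otherwise.}
\end{cases}
\]
The sets $\Gamma,Z_0,Z_1$ lie in $\cB_{r+1}(\alpha)$. By Lemma~\ref{lm:wl}(iii), each irregular index costs one further round. A whole interval of regular indices also costs one round, because the corresponding product of relations $q_\eps$ lies in $S_{\ell+2}\subseteq S_r$. Consequently,
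\begin{equation}\label{eq:nine}
\wt\Gamma_w\in\cB_{r+9}(\alpha)\qquad(|w|\le T).
\end{equation}

\noindent{\bf Claim 3.} {\it $\wt\Gamma_w\cap\Delta_{|w|-1}=\Gamma_w$ whenever $|w|\le T$.}

This is clear for the empty word. Assume it for a word $w$ of length $t-1$, where $t\le T$, and let $\beta\in\Delta_{t-1}$.

Suppose that $\beta\in\Gamma_{w\eps}$, with a witness $\delta\in\Gamma_w$. Then $\delta\in\wt\Gamma_w\cap\Lambda_{t-1}$, and $\delta\in Z_\eps$ by Eq.~\eqref{eq:Z}. If $t$ is regular, then also $\delta\in D_\eps$ by Eq.~\eqref{eq:D}, and $(\beta,\delta)\in q$ by Claim~2. In either case, $\beta\in\wt\Gamma_{w\eps}$.

Conversely, suppose that $\beta\in\wt\Gamma_{w\eps}$, with a witness $\delta\in\wt\Gamma_w$. Then $\delta\in Z_\eps$; for regular $t$, this follows from Claim~1 and Eq.~\eqref{eq:D}. By the induction hypothesis, $\wt\Gamma_w$ does not meet $\Delta_{t-1}$. So Eq.~\eqref{eq:Z} applies and gives $a(\gamma,\delta)=\eps\ne a(\beta,\delta)$. Now Eq.~\eqref{eq:peel} forces $\delta\in\Delta_{t-2}$. Hence $\delta\in\Gamma_w$ and $\beta\in\Gamma_{w\eps}$, which proves the claim.

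\smallskip
For $\Gamma=\Lambda_0$, Claim~3 and Eq.~\eqref{eq:cover} give $\Delta_t=\Delta_{t-1}\setminus\bigcup_{|w|=t}\wt\Gamma_w$. Since $\cB_{r+9}(\alpha)$ is a Boolean algebra, Eq.~\eqref{eq:nine} shows that it contains $\Delta_t$ for all $t\le T$. By Claim~3, it then contains all the required sets $\Gamma_w$.
\end{proof}

\begin{corollary}\label{cor:core}
If $r\ge\ell+2$ and $\alpha\in\Delta\in\cB_r(\alpha)$, then the core of $(\Delta,\alpha)$ belongs to $\cB_{r+10\ell}(\alpha)$.
\end{corollary}
\begin{proof}
We show by induction on $j$ that the core lies in $\cB_{r+10j}(\alpha)$ if $|\Delta|\le2^j$. The case $j=0$ is trivial. If $j\ge1$ and the core has more than $|\Delta|/2$ vertices, apply Theorem~\ref{thm:fast}.

Otherwise, take the largest $T$ with $|\Delta_T|>|\Delta|/2$. Then $\Delta_T\in\cB_{r+9}(\alpha)$. A vertex of $\Delta_T$ lies in $\Delta_{T+1}$ exactly when it is adjacent to all of $\alpha E\setminus\Delta_T$ and to none of $\Omega\setminus(\alpha E\cup\Delta_T)$. So $\Delta_{T+1}\in\cB_{r+10}(\alpha)$ by Lemma~\ref{lm:wl}(iii). This set has at most $2^{j-1}$ vertices and the same core as $\Delta$, so the induction hypothesis applies.
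\end{proof}

\section{Strong modules and their colors}\label{sect:modules}

The graph $X$ is still arbitrary. From now on, put
\[
r_1=11\ell+2,\qquad r_2=r_1+2.
\]

\begin{lemma}\label{lm:strong}
Every strong module $M$ containing $\alpha$ belongs to $\cB_{r_1}(\alpha)$.
\end{lemma}
\begin{proof}
We may assume that $M\ne\Omega$. Let $P$ be the parent of $M$.

Suppose that $P$ is parallel. Let $k$ be the number of vertices outside $P$ with no neighbor in $P$, and put
\[
s=\{(\beta,\delta)\in E:\ |\Omega\setminus(\beta E\cup\delta E)|>k\}\in S_1.
\]
Consider an edge $(\beta,\delta)$ with $\beta\in M$. If $\delta\in M$, then these $k$ vertices and all vertices of $P\setminus M$ are adjacent to neither end, so the edge lies in $s$. If $\delta\notin M$, then $\delta\notin P$ and $P\subseteq\delta E$, so the edge does not lie in $s$. As $X_M$ is connected, $M$ is the neighborhood of $\alpha$ in the reflexive transitive closure of $s$. By Lemma~\ref{lm:wl}(ii), $M\in\cB_{\ell+1}(\alpha)$. If $P$ is series, apply the same argument to the complement of $X$, which has the same modules and color classes.

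Suppose that $P$ is prime, and put
\[
\Delta=\{\beta:\ |\alpha E\cap\beta E|\ge|\alpha E\setminus M|\}\in\cB_1(\alpha).
\]
Then $M\subseteq\Delta$. In $Q(P)$, the vertex $M$ has a non-neighbor $N_0\ne M$ and a neighbor $N_1$ that are not adjacent to each other. Indeed, otherwise $M$ and its non-neighbors would form a non-trivial module of $Q(P)$. For $\beta\in N_0$, we have $\alpha E\cap\beta E\subseteq\alpha E\setminus(M\cup N_1)$, so $\beta\notin\Delta$.

Thus the core of $(\Delta,\alpha)$ contains $M$ but not $P$. Since $P$ is prime, Lemma~\ref{lm:gallai} implies that every module properly containing $M$ contains $P$. So the core is $M$, and Corollary~\ref{cor:core} applies with $r=\ell+2$.
\end{proof}

Write the chain of strong modules containing $\alpha$ as
\[
\Omega=M_0(\alpha)\supsetneq M_1(\alpha)\supsetneq\dots\supsetneq M_{h(\alpha)}(\alpha)=\{\alpha\}.
\]
Let $h(\alpha,\beta)$ be the largest $i$ with $\beta\in M_i(\alpha)$. For $i<h(\alpha)$, put $Q_i(\alpha)=Q(M_i(\alpha))$, and denote the vertex $M_{i+1}(\alpha)$ of this graph by $[\alpha]_i$.

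\begin{theorem}\label{thm:modular}
In the class of all $n$-vertex graphs, the following statements hold.
\begin{enumerate}
\item[(i)] The color $\chi_{r_2}(\alpha,\beta)$ determines $h(\alpha,\beta)$, and $\chi_{r_2}(\alpha)$ determines the size and the kind of each $M_i(\alpha)$.
\item[(ii)] For $t\ge0$, $i\le h(\alpha,\beta)$, and $i<h(\alpha)$, the color $\chi_{r_2+t}(\alpha,\beta)$ determines the color $\chi_t([\alpha]_i,[\beta]_i)$ computed in $Q_i(\alpha)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\chi_{r_2}(\alpha)=\chi_{r_2}(\alpha')$. Take a bijection $g\colon\Omega\to\Omega'$ with $\chi_{r_1+1}(\alpha,\delta)=\chi_{r_1+1}(\alpha',g(\delta))$ for all $\delta$. It takes $\alpha$ to $\alpha'$, $\alpha E$ to $\alpha'E'$, and $\cB_{r_1}(\alpha)$ onto $\cB_{r_1}(\alpha')$. Moreover,
\[
|\delta E\cap\Delta|=|g(\delta)E'\cap g(\Delta)|\qquad(\delta\in\Omega,\ \Delta\in\cB_{r_1}(\alpha)).
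\]
Hence $\Delta\in\cB_{r_1}(\alpha)$ is a module if and only if $g(\Delta)$ is.

We claim that a module $M\ni\alpha$ fails to be strong exactly when there are modules $N,P\in\cB_{r_1}(\alpha)$ such that $\alpha\in N\subsetneq M\subsetneq P$ and $a(\alpha,\cdot)$ is constant on $P\setminus N$. Given such $N$ and $P$, the set $N\cup(P\setminus M)$ is a module that meets $M$ and is not comparable with it by inclusion. Conversely, if $M$ is not strong, let $P$ be the parallel or series module provided by Lemma~\ref{lm:gallai}, and $N$ its child containing $\alpha$. Both lie in $\cB_{r_1}(\alpha)$ by Lemma~\ref{lm:strong}, which proves the claim.

This condition is preserved by $g$ and $g^{-1}$. By Lemma~\ref{lm:strong}, applied to both graphs, $g(M_i(\alpha))=M_i(\alpha')$ for all $i$. These two sets have the same size and are defined by the same colors $\chi_{r_1}$, which gives the assertion on $h(\alpha,\beta)$. They are also of the same kind, since the kind depends only on whether $\alpha$ is adjacent to none, all, or a proper part of $M_i(\alpha)\setminus M_{i+1}(\alpha)$.

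(ii) For $t=0$, note that $[\alpha]_i=[\beta]_i$ if and only if $h(\alpha,\beta)>i$, and that otherwise their adjacency is $a(\alpha,\beta)$. Assume the statement for $t$. The colors $\chi_{r_2+t}(\alpha,\gamma)$ and $\chi_{r_2+t}(\gamma,\beta)$ determine whether $\gamma\in M_i(\alpha)$. If so, they determine the size of $[\gamma]_i$ and the pair
\[
\bigl(\chi_t([\alpha]_i,[\gamma]_i),\ \chi_t([\gamma]_i,[\beta]_i)\bigr).
\]
Counting each $\gamma\in M_i(\alpha)$ with weight $1/|[\gamma]_i|$, we recover the multiset that defines $\chi_{t+1}([\alpha]_i,[\beta]_i)$.
\end{proof}

\section{Prime graphs}\label{sect:prime}

Let $X$ have an order system $\cL$, and let $\alpha$ be the least vertex in one of its orders. Write $\Gamma\lhd\Delta$ if, in some order from $\cL$, all vertices of $\Gamma$ precede all vertices of $\Delta$. A set $\Delta$ is {\bf $r$-framed} if $\Omega\setminus\Delta$ is the union of a family of sets $\Gamma\in\cB_r(\alpha)$ with $\Gamma\lhd\Delta$. Such a family is a {\bf frame} of $\Delta$. Every $r$-framed set belongs to $\cB_r(\alpha)$.

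\begin{lemma}\label{lm:frame}
Let $r\ge\ell+2$, let $\Delta$ be $r$-framed, and let $\gamma\in\Delta$. For the peeling sequence of $(\Delta,\gamma)$, the following statements hold:
\begin{enumerate}
\item[(i)] $\Delta_1$ is $(r+1)$-framed;
\item[(ii)] if $|\Delta_T|>|\Delta|/2$, then $\Delta_T$ is $(r+9)$-framed.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\Gamma$ belong to a frame of $\Delta$, and let $\prec$ correspond by Eq.~\eqref{eq:os} to an order in which $\Gamma$ precedes $\Delta$. If $\beta,\eta\in\Delta$ and $\beta E\cap\Gamma\not\subseteq\eta E\cap\Gamma$, then $\beta\prec\eta$. Hence the sets $\beta E\cap\Gamma$, $\beta\in\Delta$, form a chain, and two of them are equal if they have the same size. It follows that $\Lambda_1$ is the union, over the frame, of the sets
\[
\{\beta\in\Delta:|\beta E\cap\Gamma|>|\gamma E\cap\Gamma|\}\quad\text{and}\quad
\{\beta\in\Delta:|\beta E\cap\Gamma|<|\gamma E\cap\Gamma|\}.
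\]
They lie in $\cB_{r+1}(\alpha)$ by Lemma~\ref{lm:wl}(iii). The first precedes $\Delta_1$ in the order $\prec$, and the second does so in the reversed order. Together with the old frame, they form a frame of $\Delta_1$.

(ii) By Theorem~\ref{thm:fast} and Eq.~\eqref{eq:cover}, it suffices to show that $\Gamma_w\lhd\Delta_{|w|}$ for every $\Gamma$ in the frame and every word $w$. This holds for the empty word. Assume that $\Gamma_w\lhd\Delta_{t-1}$, where $|w|=t-1$, and take the corresponding order $\prec$. Let $\beta\in\Gamma_{w\eps}$, with a witness $\delta\in\Gamma_w$, and let $\eta\in\Delta_t$. Then $a(\delta,\eta)=\eps\ne a(\delta,\beta)$ by Eq.~\eqref{eq:peel}. So Eq.~\eqref{eq:os} gives $\beta\prec\eta$ if $\eps=0$, and $\eta\prec\beta$ if $\eps=1$. In both cases, $\Gamma_{w\eps}\lhd\Delta_t$.
\end{proof}

\begin{theorem}\label{thm:prime}
In the above notation, if $X$ is prime, then the colors $\chi_{r_1}(\alpha,\gamma)$, $\gamma\in\Omega$, are pairwise distinct.
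\end{theorem}
\begin{proof}
Fix $\gamma\ne\alpha$. Let $\Delta\subseteq\Omega\setminus\{\alpha\}$ be an $r$-framed set containing $\gamma$, where $r\ge\ell+2$ and $|\Delta|\ge2$. Since $X$ is prime, the core of $(\Delta,\gamma)$ is $\{\gamma\}$. So there is a largest $T$ with $|\Delta_T|>|\Delta|/2$. By Lemma~\ref{lm:frame}(ii) and then (i), the set $\Delta_{T+1}$ is $(r+10)$-framed. It contains $\gamma$ and has at most $|\Delta|/2$ vertices.

By the choice of $\alpha$, the set $\Omega\setminus\{\alpha\}$ is $(\ell+2)$-framed. Starting from it and halving at most $\ell$ times, we obtain $\{\gamma\}\in\cB_{11\ell+2}(\alpha)$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

Fix $n$, and put $r_3=r_1+r_2+1=22\ell+7$. A vertex $c$ of a graph is an {\bf anchor} if the mapping $x\mapsto\chi_{r_1}(c,x)$ is injective. An $n$-vertex graph is {\bf anchored} if the quotient of each of its prime modules has an anchor. Such a quotient is isomorphic to an induced subgraph and has at most $n$ vertices. Hence, by Lemma~\ref{lm:os} and Theorem~\ref{thm:prime}, permutation graphs and interval graphs are anchored. We prove Theorem~\ref{thm:main} for all anchored graphs~$X$.

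\begin{lemma}\label{lm:anchored}
If $X$ is anchored and $\chi_{r_3+2}(\alpha)=\chi_{r_3+2}(\alpha')$, then $X'$ is anchored.
\end{lemma}
\begin{proof}
The graph $X'$ has $n$ vertices. Let $M_i(\beta')$ be one of its prime modules. There is a vertex $\beta$ with $\chi_{r_3+1}(\beta)=\chi_{r_3+1}(\beta')$, and $M_i(\beta)$ is prime by Theorem~\ref{thm:modular}. Choose $\gamma\in M_i(\beta)$ such that $[\gamma]_i$ is an anchor, and then $\gamma'$ with $\chi_{r_3}(\beta,\gamma)=\chi_{r_3}(\beta',\gamma')$. By Theorem~\ref{thm:modular}, $\gamma'\in M_i(\beta')$ and $\chi_{r_1+1}([\gamma]_i)=\chi_{r_1+1}([\gamma']_i)$. Thus $[\gamma']_i$ is an anchor.
\end{proof}

By this lemma, we may fix two anchored graphs $X$ and $X'$. Suppose that a label $\lambda(M)$ is assigned to each strong module of either graph. We call $\lambda$ {\bf visible at round~$r$}, where $r\ge r_3$, if $\chi_r(\delta)=\chi_r(\delta')$ implies $\lambda(M_i(\delta))=\lambda(M_i(\delta'))$ for all~$i$. The labels turn each quotient into a vertex-labeled graph.

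\begin{lemma}\label{lm:local}
Let $\lambda$ be visible at round $r\ge r_3$, and let $\chi_{r+2}(\alpha,\beta)=\chi_{r+2}(\alpha',\beta')$. Then for each $i\le h(\alpha,\beta)$ with $i<h(\alpha)$, there is a label-preserving isomorphism $Q_i(\alpha)\to Q_i(\alpha')$ taking $[\alpha]_i$ to $[\alpha']_i$ and $[\beta]_i$ to $[\beta']_i$.
\end{lemma}
\begin{proof}
We use Theorem~\ref{thm:modular} throughout. The modules $M_i(\alpha)$ and $M_i(\alpha')$ are of the same kind. Suppose first that they are parallel or series, so that both quotients are empty or both are complete. The color $\chi_r(\alpha,\delta)$ determines whether $\delta\in M_i(\alpha)$ and, if so, the size and the label of $[\delta]_i$. Hence the quotients have equally many vertices with each label. The prescribed vertices have matching labels, and $[\alpha]_i=[\beta]_i$ if and only if $[\alpha']_i=[\beta']_i$. So the required isomorphism exists.

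Now let the modules be prime. Choose $\gamma\in M_i(\alpha)$ such that $c=[\gamma]_i$ is an anchor. There is a vertex $\gamma'$ with
\[
\chi_{r+1}(\gamma,\alpha)=\chi_{r+1}(\gamma',\alpha')\quad\text{and}\quad\chi_{r+1}(\gamma,\beta)=\chi_{r+1}(\gamma',\beta').
\]
Then $\gamma'\in M_i(\alpha')$ and $\chi_{r+1}(\gamma)=\chi_{r+1}(\gamma')$. As $r+1\ge r_2+r_1+2$, the vertex $c'=[\gamma']_i$ satisfies $\chi_{r_1+2}(c)=\chi_{r_1+2}(c')$. So there is a bijection $f$ between the vertex sets of the quotients such that
\[
\chi_{r_1+1}(c,x)=\chi_{r_1+1}(c',f(x))\quad\text{for all }x.
\]
Since $c$ is an anchor, $f(y)$ is the only vertex $y'$ with $\chi_{r_1}(c',y')=\chi_{r_1}(c,y)$. The color $\chi_{r_1+1}(c,x)$ records the adjacency of $x$ to the unique vertex $y$ of each color $\chi_{r_1}(c,y)$. Therefore $f$ is an isomorphism.

For each $\delta\in M_i(\alpha)$, there is $\delta'$ with $\chi_r(\gamma,\delta)=\chi_r(\gamma',\delta')$. For any such $\delta'$, we have $f([\delta]_i)=[\delta']_i$ and $\lambda([\delta]_i)=\lambda([\delta']_i)$. Thus $f$ preserves labels. For $\delta=\alpha$ and $\delta=\beta$, we can take $\delta'=\alpha'$ and $\delta'=\beta'$, which completes the proof.
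\end{proof}

Let $\lambda_j(M)$ be the isomorphism type of the subgraph induced by $M$ if $|M|\le2^j$, and a fixed extra symbol otherwise. Note that an isomorphism $Q(M)\to Q(M')$, together with arbitrary isomorphisms between the subgraphs induced by corresponding children, yields an isomorphism $X_M\to X'_{M'}$.

\begin{lemma}\label{lm:double}
The labeling $\lambda_j$ is visible at round $r_3+3j$.
\end{lemma}
\begin{proof}
For $j=0$, this follows from Theorem~\ref{thm:modular}(i). Suppose that $\lambda_j$ is visible at round $r$, and let $\chi_{r+3}(\delta)=\chi_{r+3}(\delta')$. The modules $M=M_i(\delta)$ and $M'=M_i(\delta')$ have the same size, and we may assume that it is at most $2^{j+1}$.

Descend from $M$ to a leaf $\{\alpha\}$, always passing to a largest child. Choose $\alpha'$ with $\chi_{r+2}(\delta,\alpha)=\chi_{r+2}(\delta',\alpha')$. Then $\alpha'\in M'$ and $\chi_{r+2}(\alpha)=\chi_{r+2}(\alpha')$. For $i\le k<h(\alpha)$, Lemma~\ref{lm:local} gives a $\lambda_j$-preserving isomorphism $Q_k(\alpha)\to Q_k(\alpha')$ taking $[\alpha]_k$ to $[\alpha']_k$. Every other child of $M_k(\alpha)$ has at most $2^j$ vertices, so its label is its isomorphism type. By downward induction on $k$, the modules $M_k(\alpha)$ and $M_k(\alpha')$ induce isomorphic subgraphs. For $k=i$, this gives $\lambda_{j+1}(M)=\lambda_{j+1}(M')$.
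\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. The labeling $\lambda_\ell$ assigns to every strong module its isomorphism type, and it is visible at round $r_3+3\ell=25\ell+7$. By hypothesis, $\chi_{25\ell+9}(\alpha,\beta)=\chi_{25\ell+9}(\alpha',\beta')$. Hence Lemma~\ref{lm:local} applies, with this labeling, to each of the pairs $(\alpha,\alpha)$, $(\beta,\beta)$, and $(\alpha,\beta)$.

Using the first pair and downward induction on $k$, we obtain isomorphisms $X_{M_k(\alpha)}\to X'_{M_k(\alpha')}$ taking $\alpha$ to $\alpha'$, for all $k$. The same holds for $\beta$. This settles the case $\alpha=\beta$.

Otherwise, $\alpha$ and $\beta$ lie in different children of $M_h(\alpha)$, where $h=h(\alpha,\beta)$. Take the isomorphism of quotients given by Lemma~\ref{lm:local} for the third pair and $i=h$. Extend it by the isomorphisms just constructed on these two children, and by arbitrary isomorphisms on the others. We obtain an isomorphism $X_{M_h(\alpha)}\to X'_{M_h(\alpha')}$ taking $(\alpha,\beta)$ to $(\alpha',\beta')$. Extending it in the same way for $i=h-1,\ldots,0$ gives the required isomorphism $X\to X'$.\qed

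\begin{proof}[Proof of Corollary \ref{cor:sep}]
We use the terminology of~\cite{CP}. The basis relations of the coherent configuration of $X$ are the color classes of $\chi_r$ for large $r$. By Theorem~\ref{thm:main} with $X'=X$, they are the orbits of the automorphism group on pairs. So the configuration is schurian.

Let $\varphi$ be an algebraic isomorphism onto a coherent configuration on $\Omega'$, and put $X'=(\Omega',\varphi(E))$. Since $\varphi$ preserves intersection numbers, induction on $r$ shows that $\chi_r$ takes one and the same value on a basis relation $s$ and on $\varphi(s)$. By Theorem~\ref{thm:main}, there is an isomorphism $X\to X'$. It preserves colors, so it takes each $s$ to $\varphi(s)$. Thus the configuration is separable.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sect:lower}

\subsection{Dimension and rounds.}
The disjoint union of two triangles is a permutation graph, and the $1$-dim WL does not distinguish it from the $6$-cycle. This proves~(i).

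For (ii), we use two known facts. Graphs distinguished by the $d$-dim WL in $r$ rounds are distinguished by a sentence of counting logic of quantifier depth at most $r+d$~\cite{CFI}. Two graphs satisfy the same such sentences if some bijection between their vertex sets preserves the isomorphism types of rooted balls of radius $\rho=3^{r+d}$ (Hanf locality, see~\cite{HLN}).

Take the disjoint union of paths with $2\rho$ and $n-2\rho$ vertices, and the disjoint union of paths with $2\rho+1$ and $n-2\rho-1$ vertices. These permutation graphs are not isomorphic. In both, for each $0\le i<\rho$, exactly four vertices have a ball that extends $i$ steps in one direction and $\rho$ steps in the other. All other balls extend $\rho$ steps in both directions. This proves~(ii).

\subsection{Orders of dimension three.}
For orders of dimension four, graph isomorphism is as hard as in general~\cite{KZ}. To prove (iii), we realize the construction of Cai, F\"urer, and Immerman~\cite{CFI} in $\mathbb R^3$ with the coordinatewise order. The {\bf gadget} consists of seven antichains, called {\bf cells}:
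\begin{gather*}
K=\{(2,0,0),(0,2,0),(0,0,2),(1,1,1)\},\\
\begin{aligned}
A_1&=\{(1,1,4),(4,2,0)\},&\quad P_1&=\{(3,4,4),(4,3,3)\},\\
A_2&=\{(1,6,1),(2,0,6)\},& P_2&=\{(5,6,5),(6,5,6)\},\\
A_3&=\{(0,8,2),(8,1,1)\},& P_3&=\{(7,8,7),(8,7,7)\}.
\end{aligned}
\end{gather*}
Call a pair of cells {\bf uniform} if either all or none of the pairs of points between them are comparable. The six points of the cells $A_i$ lie above the six $2$-subsets of~$K$, and the two points of each $A_i$ lie above complementary subsets. The comparabilities between $A_i$ and $P_i$ form a perfect matching. All other pairs of cells are uniform. The {\bf mirror gadget} is obtained by interchanging the first two coordinates. This does not change the projection of any $P_i$ to these coordinates.

Let $Y$ be a connected cubic graph on $\{1,\ldots,m\}$, with its undirected edges numbered by positive integers. For each vertex $v$, take a gadget or a mirror gadget translated by $(10v,-10v,0)$, and denote its four-point cell by $K_v$. Assign the three edges at $v$ bijectively to the three cells $P_i$.

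Let the edge $e$ have ends $v<v'$ and assigned cells $P$ and $P'$. Write their projections as $\{(x+\eps,y-\eps)\}$ and $\{(x'-\eps,y'+\eps)\}$, where $\eps$ runs over $\{0,1\}$. Add three more cells, each an antichain:
\begin{gather*}
W=\{(x+\eps,y-\eps,\eps-2e)\},\qquad W'=\{(x'-\eps,y'+\eps,\eps-2e)\},\\
W''=\{(x'-\eps,y-\eps,\eps-2e)\}.
\end{gather*}
In the sequence $P,W,W'',W',P'$, points of consecutive cells are comparable exactly when they have the same $\eps$. Altogether there are $n=25m$ points.

Every pair of cells not yet considered is uniform, in a way that does not depend on which gadgets are mirrored. Indeed, an added point has negative third coordinate, so it lies above no point of a gadget, and we have the following.
\begin{itemize}
\item The first two coordinates show that different gadgets are incomparable. They show the same for $W$ and $W'$, and for either of these cells and a gadget other than its own.
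\item A point of the gadget at $u$ lying above a point of $W''$ would give $v'\le u\le v$, which is impossible.
\item If $P$ is the cell $P_i$ of its gadget, then $W$ lies entirely below $P_j$ for $j>i$. It is incomparable with $P_j$ for $j<i$, with $K$, and with every $A_j$. The same holds for $W'$.
\item Added cells of different edges occupy disjoint intervals in each coordinate.
\end{itemize}

For each edge, label the points of the five cells above by $\eps\in\F_2$. Transfer the labels along the matchings to the two corresponding cells $A_i$. Label a point of $K_v$ by the triple of labels of the points above it in $A_1,A_2,A_3$. Two such triples agree in exactly one position, so they are the four triples with a fixed sum $b(v)\in\F_2$. Mirroring the gadget changes all three labels, and hence changes $b(v)$. Thus each $b\in\F_2^m$ gives a comparability graph $X_b$ of an order of dimension at most~$3$. Let $b$ have exactly one non-zero coordinate.

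To see that $X_0\not\cong X_b$, we count homomorphisms, as in~\cite{R}. Prescribe a target cell for each vertex of $X_0$. If the ends of some edge are sent to one cell or to two incomparable cells, there is no such homomorphism to $X_0$ or to $X_b$. Otherwise, the homomorphisms to $X_b$ are the solutions of a linear system over $\F_2$ in the labels, and those to $X_0$ are the solutions of the associated homogeneous system. So there are at most as many of the former as of the latter.

Now prescribe to each vertex its own cell. The identity is then a homomorphism to $X_0$. A homomorphism to $X_b$, restricted to the points with zero labels, would give a vector $(z_e)$ with $\sum_{e\ni v}z_e=b(v)$ for all $v$. Summing over $v$ yields $0=1$. Hence $X_0$ has strictly fewer homomorphisms to $X_b$ than to itself.

Finally, as in~\cite{CFI}, take $Y$ from a family of cubic expanders. For a constant $c_0>0$, deleting at most $c_0m$ vertices then leaves a component with more than $m/2$ vertices; call it {\bf large}. The $d$-dim WL does not distinguish two graphs if Duplicator wins the bijective game with $d+1$ pairs of pebbles on them~\cite{CFI,H}. We check that the usual strategy works for $d+1\le c_0m$.

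Attach $K_v$ to $v$, and attach the seven cells of each edge to one of its ends. Let $U$ be the set of vertices to which the pebbled cells are attached. Duplicator maintains a vertex $u$ in the large component of $Y-U$ and a vector $(z_e)$ such that $\sum_{e\ni v}z_e=b(v)$ for all $v\ne u$. Adding $z$ to the labels is then an isomorphism $X_0-K_u\to X_b-K_u$, and she keeps the pebbles matched by it. Initially, $z=0$ and $b(u)=1$. Lifting a pebble preserves these conditions.

To define her next bijection on a cell attached to $v$, she chooses a path in $Y-U$ from $u$ to the large component of $Y-(U\cup\{v\})$. She changes $z$ along this path and adds the resulting vector to the labels of the cell. The change does not affect pebbled cells. So the conditions are restored, with the end of the path as the new~$u$, whichever cell is pebbled next. Thus Duplicator wins, and (iii) follows.\qed

\end{document}
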